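\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortend,boxruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\greedy}{\mathrm{Greedy}}
\newcommand{\ar}{\mathrm{AR}}
\newcommand{\dmax}{d_{\max}}
\allowdisplaybreaks

\title{Nearly tight bounds for online matching\\ with delays and Poisson arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Min-cost Perfect Matching with Delays (MPMD), requests appear over time in a metric space and must be paired online. A pair costs the distance between its two requests plus the time they have waited. For requests generated by a Poisson process, Mari, Paw{\l}owski, Ren and Sankowski (AAMAS'23) bounded the long-run ratio between the expected online and offline costs by $16/(1-e^{-2})\approx 18.50$ for a greedy algorithm, and by $8/(1-e^{-2})\approx 9.25$ for an algorithm that knows the arrival rates.

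We give a deterministic algorithm whose ratio is below $2.416$ on every finite metric space, and we prove that no online algorithm, even a randomized one, can guarantee a ratio below $2$. The algorithm surrounds each pending request with a ball whose radius depends on the older requests competing with it for future arrivals. We also show that the greedy algorithm, unchanged, has ratio at most $4$. Finally, the bound $2.416$ extends to unknown arrival rates, and to the variant in which a request may be cleared for a fixed penalty.
\end{abstract}

\section{Introduction}
Consider a shuttle service that takes passengers home from an airport, two per car. Two passengers with distant destinations force a long detour. The dispatcher may therefore keep a passenger at the curb until someone going in a similar direction turns up, but this wait has a cost too. Moreover, how long it is worth waiting depends on who else is at the curb. If several passengers are hoping for the same kind of companion, only one of them will get the next such arrival.

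The problem of Min-cost Perfect Matching with Delays (MPMD), due to Emek, Kutten and Wattenhofer \cite{ekw}, models this situation. An even number $m$ of requests appear one by one in an $n$-point metric space $(\X,d)$. At any moment an online algorithm may pair two pending requests. It then pays their distance (the \emph{connection cost}) and the time each has waited (the \emph{delay cost}). On adversarial inputs every algorithm has competitive ratio $\Omega(\log n/\log\log n)$ \cite{ashlagi}.

Mari, Paw{\l}owski, Ren and Sankowski \cite{mprs} showed that a constant ratio becomes possible when the requests at each point $x$ form a Poisson process of rate $\lambda_x$. Their measure is the \emph{ratio of expectations}, which compares the expected cost of the algorithm with that of the offline optimum as $m\to\infty$ (Definition~\ref{def:roe}). They proved two bounds:
\begin{itemize}
\item[-] \emph{Greedy}, which pairs two requests when their waiting times add up to their distance, has ratio at most $16/(1-e^{-2})\approx 18.50$;
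\item[-] \emph{Radius}, which computes a fixed ball around each point from the rates and pairs requests whose balls meet, has ratio at most $8/(1-e^{-2})\approx 9.25$.
\end{itemize}
To our knowledge these are still the best guarantees in this model, and no nontrivial lower bound has been shown. This leaves a basic question: \emph{when arrivals are Poisson, how much must an online algorithm lose by not seeing the future?}

\paragraph{Our contribution.}
We show that the answer is a factor between $2$ and $2.416$. We begin with Greedy, which uses neither the rates nor advance knowledge of the metric. It turns out to beat both earlier bounds.

\begin{theorem}\label{thm:greedy}
On every finite metric space and for all Poisson arrival rates, the ratio of expectations of Greedy is at most $4$.
\end{theorem}

The analysis in \cite{mprs} charges every request as if it had to wait for a partner. We use a potential function instead, which records that a request matched on arrival ends one wait and also avoids starting another.

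Our main result concerns a new deterministic algorithm, \emph{Adaptive Radius}.

\begin{theorem}\label{thm:main}
On every finite metric space and for all Poisson arrival rates, the ratio of expectations of Adaptive Radius is at most
\[
\kappa:=\sup_{0<\theta\le 1}\frac{2\theta(2-\theta)}{1-e^{-2\theta}}<2.416 .
\]
\end{theorem}

The proof has two ingredients. The first is a system of \emph{prices}, one per point, obtained from a concave program. The prices serve both as default radii for the algorithm and as the starting point of a dual solution for the offline problem. They would pay exactly for the algorithm if pending requests never competed for the same future arrivals. The second ingredient handles this competition: the ball of a request is enlarged according to how much of its neighborhood is already claimed by older requests. Using the triangle inequality, we bound the total cost of these enlargements in every state the algorithm can reach.

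The constant in Theorem~\ref{thm:main} is within $21\%$ of the best possible.

\begin{theorem}\label{thm:lower}
For every $n$, there is an $n$-point instance on which every online algorithm has ratio of expectations at least $2n/(n+4)$. This holds even for randomized algorithms that know the metric, the rates and $m$.
\end{theorem}

Like Radius, our algorithm is given the rates and is told when the last request has arrived. We show that both assumptions can be dropped without changing the bound. We also obtain the ratio $\kappa$ when requests may be cleared for a fixed penalty, where the previous bound was again $8/(1-e^{-2})$ \cite{mprs}.

\paragraph{Related work.}
For adversarial inputs on a known metric, Emek et al.\ \cite{ekw} gave the first randomized algorithm, and Azar, Chiplunkar and Kaplan \cite{ack} improved the competitive ratio to $O(\log n)$. For an unknown metric, Bienkowski, Kraska and Schmidt \cite{bks} and Azar and Jacob-Fanani \cite{ajf} analyzed greedy rules with ratios polynomial in $m$. Dufay and Wattenhofer \cite{dw} then obtained a deterministic ratio of $O(\log^5 m)$, which Ahmadian et al.\ \cite{ahmadian} reduced to $O(\log m)$. Kuo \cite{kuo} obtained $O(\log m)$ for the bipartite problem.

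Poisson arrivals have also been studied for aggregation with delays, by Mari et al.\ \cite{mla} and by Lu, Ren and Liu \cite{lrl}. Another line of work maximizes the reward of a matching when waiting is free but agents leave at random times. There, Kessel et al.\ \cite{kessel} showed that a factor $2$ must be lost against the offline optimum. Arnosti et al.\ \cite{arnosti} matched this bound with a policy that, like ours, assigns values to agents and prefers matches of high surplus. These guarantees concern different problems and do not bound the ratio for MPMD.

Several of our tools have earlier sources. From \cite{mprs} we take the rule of pairing requests whose balls meet, the nearest-neighbor bound on the optimum, and the two-sided extension of the input used to evaluate that bound. Defining a radius as the value at which the surrounding demand pays for a unit cost goes back to Mettu and Plaxton \cite{mp}. Our prices are the symmetric dual potentials of a quadratically regularized optimal transport problem \cite{bsr,lmm,nutz}. Their existence and Lipschitz continuity are known, and we include the short proof for completeness.

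\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:algs} describes the algorithms, states three cost estimates, and derives Theorems~\ref{thm:greedy} and~\ref{thm:main} from them. The estimates are proved in Sections~\ref{sec:opt}--\ref{sec:ar}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Sections~\ref{sec:unknown} and~\ref{sec:penalty} treat unknown rates and penalties. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem statement.}
Let $(\X,d)$ be a metric space with $n$ points and diameter $\dmax$. The input is a sequence $\sigma=(r_1,\dots,r_m)$ with $m$ even. A request $r$ has a location $\ell(r)\in\X$ and an arrival time $t(r)$. We write $t_i=t(r_i)$, so that $t_1<\dots<t_m$. Pairing $r$ and $r'$ at a time $t\ge\max\{t(r),t(r')\}$ costs $d(\ell(r),\ell(r'))+(t-t(r))+(t-t(r'))$, and every request must be paired. A request is \emph{pending} from its arrival until it is paired. Offline, it is best to form each pair when its second request arrives. Hence $\opt(\sigma)$ is the minimum weight of a perfect matching under
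\[
D(r,r'):=d(\ell(r),\ell(r'))+|t(r)-t(r')| .
\]
We write $u^+=\max\{u,0\}$. A function $f:\X\to\R$ is \emph{$1$-Lipschitz} if $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. Double sums over $\X$ range over ordered pairs and include the diagonal.

\paragraph{Stochastic model.}
The points of $\X$ emit requests according to independent Poisson processes with rates $\lambda_x>0$, and $\sigma$ consists of the first $m$ requests. Put $\Lambda=\sum_x\lambda_x$. Equivalently, the gaps between consecutive arrivals are exponential with parameter $\Lambda$, each location equals $x$ with probability $\lambda_x/\Lambda$, and all these variables are independent. In particular $\E[t_m]=m/\Lambda$.

\begin{definition}[\cite{mprs}]\label{def:roe}
The \emph{ratio of expectations} of an algorithm $\alg$ on an instance $(\X,d,\lambda)$ is
\[
\limsup_{m\to\infty}\ \frac{\E[\alg(\sigma)]}{\E[\opt(\sigma)]}.
\]
\end{definition}

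We use two standard facts about Poisson processes; see, e.g., \cite{bremaud}. The first is the compensation formula. We apply it to functions of an online algorithm's state just before time $t$, which are predictable processes.

\begin{proposition}\label{prop:comp}
If $H_y(t)$, $y\in\X$, are bounded predictable processes, then
\[
\E\Big[\sum_{i=1}^m H_{\ell(r_i)}(t_i)\Big]=\E\Big[\int_0^{t_m}\sum_{y}\lambda_yH_y(t)\,dt\Big].
\]
\end{proposition}

For the second, extend $\sigma$ to a sequence $\overline\sigma=(r_j)_{j\in\mathbb Z}$ by drawing further independent gaps and locations in both directions.

\begin{proposition}\label{prop:palm}
Fix $i$. The pairs $(\ell(r_j),t_j-t_i)$ with $j\in\mathbb Z\setminus\{i\}$ form a Poisson process on $\X\times\R$ with rate $\lambda_y$ on $\{y\}\times\R$. This process is independent of $\ell(r_i)$.
\end{proposition}

\section{The algorithms and their guarantees}\label{sec:algs}

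\subsection{The Greedy algorithm}
The \emph{age} of a pending request is the time since its arrival. Greedy pairs two pending requests as soon as the sum of their ages is at least the distance between their locations. To express its cost, define for $x\in\X$ and $s\ge0$
\[
V_x(s):=\sum_y\lambda_y\,(s-d(x,y))^+,\qquad c_x:=\int_0^\infty e^{-2V_x(s)}\,ds .
\]
We will see that $c_x$ is the expected $D$-distance from a request at $x$ to its nearest neighbor in $\overline\sigma$.

\begin{lemma}\label{lem:greedy}
$\displaystyle \E[\greedy(\sigma)]\le \frac{2m}{\Lambda}\sum_x\lambda_xc_x+n\,\dmax$.
\end{lemma}

\subsection{The Adaptive Radius algorithm}

\paragraph{Prices.}
Suppose that every request at $x$ is given a budget $p_x$. Pairing requests at $x$ and $y$ leaves a surplus $p_x+p_y-d(x,y)$. We choose the budgets so that each pending request is offered positive surplus at rate exactly $1$, the rate at which it incurs delay.

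\begin{proposition}\label{prop:prices}
There are \emph{prices} $(p_x)_{x\in\X}$ such that the numbers $w_{xy}:=(p_x+p_y-d(x,y))^+$ satisfy
\begin{equation}\label{eq:balance}
\sum_y\lambda_yw_{xy}=1\qquad\text{for every }x\in\X .
\end{equation}
Moreover, $p$ is positive and $1$-Lipschitz, and $w_{xy}\le 2p_x$ for all $x,y$.
\end{proposition}

\begin{proof}
Consider the concave and continuously differentiable function
\begin{equation}\label{eq:program}
\mathcal J(p)=2\sum_x\lambda_xp_x-\frac12\sum_{x,y}\lambda_x\lambda_y\big((p_x+p_y-d(x,y))^+\big)^2 .
\end{equation}
Keeping only the diagonal of the double sum gives $\mathcal J(p)\le\sum_x\big(2\lambda_xp_x-2\lambda_x^2(p_x^+)^2\big)$, which tends to $-\infty$ as $\|p\|\to\infty$. So $\mathcal J$ has a maximizer $p$. Since $\partial\mathcal J/\partial p_x=2\lambda_x(1-\sum_y\lambda_yw_{xy})$, the maximizer satisfies \eqref{eq:balance}.

Suppose that $p_x>p_{x'}+d(x,x')$. Then $p_x+p_y-d(x,y)>p_{x'}+p_y-d(x',y)$ for every $y$, so $\sum_y\lambda_yw_{xy}>\sum_y\lambda_yw_{x'y}=1$, a contradiction. Thus $p$ is $1$-Lipschitz, which gives $p_x+p_y-d(x,y)\le2p_x$. By \eqref{eq:balance} the left side is positive for some $y$. Hence $p_x>0$, and $w_{xy}\le 2p_x$ for all $y$.
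\end{proof}

Fix these prices and put
\[
\theta_x:=\frac1{2p_x}\sum_y\lambda_yw_{xy}^2\in(0,1],\qquad J:=\sum_x\lambda_xp_x(2-\theta_x)=\mathcal J(p).
\]
From $w_{xy}\,d(x,y)=w_{xy}(p_x+p_y)-w_{xy}^2$ and \eqref{eq:balance} we get a second expression for $J$:
\begin{equation}\label{eq:J}
\sum_x\lambda_xp_x+\frac12\sum_{x,y}\lambda_x\lambda_yw_{xy}\,d(x,y)=J .
\end{equation}

\paragraph{Radii.}
Equation \eqref{eq:balance} ignores that one arrival may offer surplus to many pending requests and can be paired with only one. We correct for this as follows. The \emph{depth} of a point $z$ in a ball with center $x$ and radius $u$ is $u-d(x,z)$, which is negative outside the ball. In the analysis, an arrival at $z$ contributes $g_z(s)$ towards the delay cost, where $s$ is its largest depth in the ball of a pending request and
\[
g_z(s):=\max\{0,\ s+p_z,\ 2s\},\qquad g_z(-\infty):=0 .
\]
The function $g_z$ is non-decreasing, and for every real $s$,
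\begin{equation}\label{eq:g}
g_z(s)-s=\max\{p_z,|s|\},\qquad\text{hence}\qquad g_z(s)-g_z(-s)=2s .
\end{equation}
Each ball is made just large enough to raise the total rate of contributions by $1$.

\begin{definition}\label{def:radius}
A \emph{profile} is a $1$-Lipschitz function $\psi:\X\to\R$, or the constant $-\infty$. For a point $y$ and a profile $\psi$, the \emph{radius} $\rho(y\mid\psi)$ is the value of $u$ for which
\[
G(y,u,\psi):=\sum_z\lambda_z\Big(g_z\big(u-d(y,z)\big)-g_z\big(\psi(z)\big)\Big)^+=1 .
\]
\end{definition}

As a function of $u$, $G$ is continuous, non-decreasing and unbounded. It vanishes for very negative $u$ and is strictly increasing where it is positive. So the radius exists and is unique.

\begin{observation}\label{obs:radius}
The radius $\rho(y\mid\psi)$ is non-decreasing in $\psi$ and $1$-Lipschitz in $y$. Also $\rho(y\mid-\infty)=p_y$, so all radii are positive.
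\end{observation}

\begin{proof}
The function $G$ is non-increasing in $\psi$, and $G(y',u+d(y,y'),\psi)\ge G(y,u,\psi)$ by the triangle inequality. This gives the first two statements. Since $p_y-d(y,z)\le p_z$, we have $g_z(p_y-d(y,z))=w_{yz}$. Thus $G(y,p_y,-\infty)=1$ by \eqref{eq:balance}.
\end{proof}

The algorithm keeps the list $S=(x_1,\dots,x_k)$ of the locations of the pending requests, oldest first. The list determines radii and profiles by
\begin{equation}\label{eq:list}
\psi_0:=-\infty,\qquad \rho_j:=\rho(x_j\mid\psi_{j-1}),\qquad \psi_j(z):=\max\{\psi_{j-1}(z),\ \rho_j-d(x_j,z)\}.
\end{equation}
We write $\psi_S=\psi_k$. A new request waits if its ball would be disjoint from the existing ones, and is paired immediately otherwise. Algorithm~\ref{alg:ar} gives the details.

\begin{algorithm}[ht]
\caption{Adaptive Radius ($\ar$)}\label{alg:ar}
Compute the prices, and let $S$ be the empty list\;
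\For{each arriving request $r$, with location $y$}{
  compute $\rho_1,\dots,\rho_k$ and $\psi_S$ from the current list by \eqref{eq:list}\;
  \eIf{$\rho(y\mid\psi_S)<-\psi_S(y)$}{
    leave $r$ pending and append $y$ to $S$\;
  }{
    choose $j$ minimizing $d(x_j,y)-\rho_j$\;
    pair $r$ with the request at $x_j$ and delete $x_j$ from $S$\;
  }
}
After the last arrival, pair the remaining requests in any way\;
\end{algorithm}

\begin{lemma}\label{lem:ar}
$\displaystyle \E[\ar(\sigma)]\le\frac m\Lambda\sum_x\lambda_xp_x(2-\theta_x)+\frac n2\,\dmax$.
\end{lemma}

\subsection{Lower bounds on the offline optimum}
We need one estimate for each algorithm. Let
\[
\varphi(\theta):=\frac{1-e^{-2\theta}}{2\theta}=\int_0^1e^{-2\theta s}\,ds .
\]

\begin{lemma}\label{lem:opt}
For every even $m$,
\[
\textup{(a)}\quad\E[\opt(\sigma)]\ge\frac m{2\Lambda}\sum_x\lambda_xc_x,
\qquad\qquad
\textup{(b)}\quad\E[\opt(\sigma)]\ge\frac m\Lambda\sum_x\lambda_xp_x\,\varphi(\theta_x).
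\]
\end{lemma}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Lemmas~\ref{lem:greedy} and~\ref{lem:opt}(a) give $\E[\greedy(\sigma)]\le4\,\E[\opt(\sigma)]+n\,\dmax$. By Lemma~\ref{lem:opt}, $\E[\opt(\sigma)]\to\infty$ as $m\to\infty$, so the additive term does not affect the ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $\kappa$, we have $2-\theta_x\le\kappa\,\varphi(\theta_x)$ for every $x$. Lemmas~\ref{lem:ar} and~\ref{lem:opt}(b) therefore give
\[
\E[\ar(\sigma)]\le\kappa\,\E[\opt(\sigma)]+\frac n2\,\dmax ,
\]
and the ratio is at most $\kappa$.

It remains to bound $\kappa$. The function $\varphi$ is convex, so it lies above its tangent $T$ at $\theta_0=0.705$. We have $e^{-2\theta_0}=0.244143\ldots$, $\varphi(\theta_0)=0.536068\ldots$ and $\varphi'(\theta_0)=(e^{-2\theta_0}-\varphi(\theta_0))/\theta_0=-0.414078\ldots$. Hence
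\[
T(0)>0.8279>\frac{2}{2.416},\qquad T(1)>0.41391>\frac1{2.416}.
\]
As $T$ is affine, $2.416\,\varphi(\theta)\ge2.416\,T(\theta)>2-\theta$ on all of $[0,1]$. Thus $\kappa<2.416$.
\end{proof}

\section{Lower bounds on the optimal offline solution}\label{sec:opt}
This section proves Lemma~\ref{lem:opt}. Both parts use weak duality. If numbers $u_r$ satisfy $u_r+u_{r'}\le D(r,r')$ for all distinct $r,r'\in\sigma$, then summing over an optimal matching gives $\opt(\sigma)\ge\sum_{r\in\sigma}u_r$. We call such numbers \emph{feasible}.

\begin{proof}[Proof of Lemma~\ref{lem:opt}(a)]
Following \cite{mprs}, let $N_r$ be the minimum of $D(r,r')$ over $r'\in\overline\sigma\setminus\{r\}$. The numbers $N_r/2$ are feasible. Fix $r=r_i$ and condition on $\ell(r)=x$. We have $N_r>s$ exactly when, for every $y$, no other request arrives at $y$ within time $s-d(x,y)$ of $t(r)$. By Proposition~\ref{prop:palm} this has probability $e^{-2V_x(s)}$. So the conditional expectation of $N_r$ is $c_x$. Averaging over $x$ and summing over $i$ gives the bound.
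\end{proof}

For part (b) we need an integral inequality. Define $U_x(s):=\sum_y\lambda_y(w_{xy}-s)^+$ for $s\ge0$.

\begin{claim}\label{cl:integral}
For every $x\in\X$, $\ \displaystyle\frac12\int_0^{2p_x}e^{-2U_x(s)}\,ds\ge p_x\,\varphi(\theta_x)$.
\end{claim}

\begin{proof}
We compare $U_x$ with the linear function $L(s)=\theta_x\big(1-s/(2p_x)\big)$. Since $w_{xy}\le2p_x$,
\[
\int_0^{2p_x}U_x(s)\,ds=\frac12\sum_y\lambda_yw_{xy}^2=\theta_xp_x=\int_0^{2p_x}L(s)\,ds .
\]
For the same reason, each ratio $(w_{xy}-s)^+/(2p_x-s)$ is non-increasing on $[0,2p_x)$, and hence so is $U_x/L$. Thus there is $s_0$ such that $U_x\ge L$ to the left of $s_0$ and $U_x\le L$ to its right. Using first the convexity of the exponential, and then the fact that $e^{-2L}$ is increasing, we get
\[
e^{-2U_x(s)}-e^{-2L(s)}\ \ge\ -2e^{-2L(s)}\big(U_x(s)-L(s)\big)\ \ge\ -2e^{-2L(s_0)}\big(U_x(s)-L(s)\big).
\]
The right side integrates to zero over $[0,2p_x]$. Finally, $\frac12\int_0^{2p_x}e^{-2L(s)}ds=p_x\varphi(\theta_x)$.
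\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}(b)]
The prices themselves need not be feasible. The largest violation at $r$ is
\[
M_r:=\max_{r'\in\overline\sigma\setminus\{r\}}\big(p_{\ell(r)}+p_{\ell(r')}-D(r,r')\big)^+ .
\]
Put $u_r:=p_{\ell(r)}-M_r/2$. For distinct $r,r'$, both $M_r$ and $M_{r'}$ are at least $p_{\ell(r)}+p_{\ell(r')}-D(r,r')$. So the numbers $u_r$ are feasible.

Fix $r=r_i$ and condition on $\ell(r)=x$. Then $0\le M_r\le2p_x$. For $s\ge0$, we have $M_r\le s$ exactly when no other request $r'$ satisfies $|t(r')-t(r)|<w_{x\ell(r')}-s$. By Proposition~\ref{prop:palm} this has probability $e^{-2U_x(s)}$. By Claim~\ref{cl:integral},
\[
\E[u_r\mid\ell(r)=x]=\frac12\int_0^{2p_x}\prob\big(M_r\le s\mid \ell(r)=x\big)\,ds\ge p_x\,\varphi(\theta_x).
\]
Averaging over $x$ and summing over $i$ completes the proof.
\end{proof}

\section{Upper bound on the cost of Greedy}\label{sec:greedy}
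This section proves Lemma~\ref{lem:greedy}. Let $\mu_x(a)$ be the total rate of the points at distance at most $a$ from $x$, so that $V_x(s)=\int_0^s\mu_x(a)\,da$. A pending request of age $a$ at $x$ will hold the potential $a+\chi_x(a)$, where
\[
\chi_x(a):=2\int_0^\infty e^{-2(V_x(a+s)-V_x(a))}\,ds .
\]

\begin{claim}\label{cl:chi}
We have $\chi_x(0)=2c_x$. The function $\chi_x$ is continuous, and $\chi_x'(a)=2\mu_x(a)\chi_x(a)-2$ for all but finitely many $a$. If $d(x,y)\le a$, then $\chi_x(a)\le2c_y$.
\end{claim}

\begin{proof}
The first two sentences follow from $\chi_x(a)=2e^{2V_x(a)}\int_a^\infty e^{-2V_x(s)}ds$. If $d(x,y)\le a$, the triangle inequality gives $\mu_x(a+s)\ge\mu_y(s)$ for all $s\ge 0$. Integrating, $V_x(a+s)-V_x(a)\ge V_y(s)$, and so $\chi_x(a)\le2c_y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $\Xi(t)$ be the cost incurred up to time $t$, including the delay of pending requests, plus the total potential of the pending requests. Let $\mathcal P(t)$ be the set of pairs $(x,a)$ giving the location and the age at time $t$ of the requests pending just before $t$. The quantity $\Xi$ changes in three ways.
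\begin{itemize}
\item[-] Between events, each pending request contributes $1+1+\chi_x'(a)$ to the derivative of $\Xi$. By Claim~\ref{cl:chi}, $\Xi$ grows at rate
\[
R(t):=2\sum_{(x,a)\in\mathcal P(t)}\mu_x(a)\chi_x(a).
\]
\item[-] When two waiting requests are paired, the connection cost is at most the sum of their ages. Their potentials cover it, so $\Xi$ does not increase.
\item[-] Suppose a request arrives at $y$ at time $t$. Almost surely no two earlier requests become eligible for pairing at that exact time, so $a+a'<d(x,x')$ for distinct $(x,a),(x',a')\in\mathcal P(t)$. Hence at most one $(x,a)\in\mathcal P(t)$ has $d(x,y)\le a$. If there is none, the new request waits and $\Xi$ increases by $2c_y$. If there is one, the two requests are paired, and by Claim~\ref{cl:chi} the change of $\Xi$ is
\[
d(x,y)-a-\chi_x(a)\le-\chi_x(a)\le2c_y-2\chi_x(a).
\]
\end{itemize}
So the jump of $\Xi$ caused by an arrival at $y$ is at most
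\[
H_y(t):=2c_y-2\sum_{(x,a)\in\mathcal P(t):\ d(x,y)\le a}\chi_x(a).
\]
This process is bounded and predictable, and $\sum_y\lambda_yH_y(t)=2\sum_y\lambda_yc_y-R(t)$. Proposition~\ref{prop:comp} yields
\[
\E[\Xi(t_m)]\le\E\Big[\int_0^{t_m}\Big(R(t)+\sum_y\lambda_yH_y(t)\Big)dt\Big]=\frac{2m}\Lambda\sum_y\lambda_yc_y .
\]
Potentials are non-negative, so this bounds the expected cost up to time $t_m$. The requests still pending then are even in number and occupy distinct points. They are all paired by time $t_m+\dmax/2$, at a further cost of at most $n\,\dmax$.
\end{proof}

\section{Upper bound on the cost of Adaptive Radius}\label{sec:ar}
This section proves Lemma~\ref{lem:ar}. The potential of a list $S=(x_1,\dots,x_k)$ is $\Phi(S):=\sum_j\rho_j\ge0$. We call $S$ \emph{separated} if $d(x_i,x_j)>\rho_i+\rho_j$ for all $i\ne j$. A separated list has at most $n$ entries, and by the triangle inequality it satisfies
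\begin{equation}\label{eq:sep}
\big(\rho_i-d(x_i,z)\big)+\big(\rho_j-d(x_j,z)\big)<0\qquad\text{for all } i\ne j\text{ and }z\in\X .
\end{equation}
We first bound the amortized cost of one arrival.

\begin{claim}\label{cl:step}
Deleting an entry from a list does not increase the radius of any other entry. The list kept by the algorithm is always separated. When a request arrives at $y$ and the list is $S$, the connection cost paid plus the change of $\Phi$ is at most
\[
h_S(y):=\min\{\rho(y\mid\psi_S),\ -\psi_S(y)\}.
\]
\end{claim}

\begin{proof}
Delete $x_i$, keep the other indices, and use primes for the new radii and profiles, with $\psi_i':=\psi_{i-1}\le\psi_i$. The radii before position $i$ are unchanged. For $j>i$, if $\psi_{j-1}'\le\psi_{j-1}$, then $\rho_j'\le\rho_j$ by Observation~\ref{obs:radius}, and so $\psi_j'\le\psi_j$. Induction gives the first statement. In particular, deletions preserve separation.

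Note that $-\psi_S(y)=\min_j\big(d(x_j,y)-\rho_j\big)$. If $y$ is appended, its radius is smaller than this minimum. So the list stays separated, and $\Phi$ grows by $\rho(y\mid\psi_S)=h_S(y)$. Otherwise the algorithm pays $d(x_j,y)$ for a minimizing $j$, and $\Phi$ drops by at least $\rho_j$. The total is at most $-\psi_S(y)=h_S(y)$.
\end{proof}

Delay accrues at rate $|S|$. By Definition~\ref{def:radius} and \eqref{eq:list}, we have $\sum_z\lambda_z\big(g_z(\psi_j(z))-g_z(\psi_{j-1}(z))\big)=1$ for every $j$. Summing over $j$ gives
\begin{equation}\label{eq:delay}
|S|=\sum_z\lambda_z\,g_z(\psi_S(z)).
\end{equation}
The next claim is the core of the analysis. It says that amortized cost accrues at rate at most $J$ in every state.

\begin{claim}\label{cl:drift}
Every separated list $S$ satisfies $\ |S|+\sum_y\lambda_yh_S(y)\le J$.
\end{claim}

\begin{proof}
If $S$ is empty, then $h_S(y)=p_y$ and the claim follows from \eqref{eq:J}. Assume that $S$ is non-empty and write $\psi=\psi_S$. By \eqref{eq:delay}, the quantity to be bounded is $\sum_y\lambda_ye_y$, where
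\[
e_y:=g_y(\psi(y))+h_S(y).
\]
Call a point $y$ \emph{far} if $\psi(y)<-p_y$, and \emph{deep} if $\psi(y)>p_y$. Let $A$ be the set of points that are far or deep. Since $h_S(y)\le-\psi(y)$, identity \eqref{eq:g} gives $e_y\le\max\{p_y,|\psi(y)|\}$. Thus $e_y\le p_y$ for $y\notin A$.

To each $y\in A$ we attach a number $a_y\ge e_y$ and a profile $\psi^y$.
\begin{itemize}
\item[-] If $y$ is far, then $g_y(\psi(y))=0$. We take $a_y:=h_S(y)$ and $\psi^y:=\psi$.
\item[-] If $y$ is deep, let $j$ be an index with $\psi(y)=\rho_j-d(x_j,y)$. We take $a_y:=\psi(y)$ and $\psi^y:=\psi_{j-1}$.
\end{itemize}

\medskip\noindent\emph{Step 1: three properties.} We show that every $y\in A$ satisfies:
\begin{enumerate}
\item[(i)] $a_y\le\rho(y\mid\psi^y)$;
\item[(ii)] $\psi^y(y)\le-a_y$;
\item[(iii)] $g_z(\psi^y(z))=0$ for every $z\in A$ with $w_{yz}>0$.
\end{enumerate}
Recall that $w_{yz}>0$ means $d(y,z)<p_y+p_z$.

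Suppose $y$ is far. Then (i) and (ii) hold by the definition of $h_S(y)$. For $z$ as in (iii), we have $\psi(z)\le\psi(y)+d(y,z)<p_z$. So $z$ is not deep. It is therefore far, and $g_z(\psi(z))=0$.

Suppose $y$ is deep, with index $j$. By Observation~\ref{obs:radius}, $\rho(y\mid\psi_{j-1})\ge\rho_j-d(x_j,y)=a_y$, which is (i). Property (ii) follows from \eqref{eq:sep} at the point $y$. For $z$ as in (iii),
\begin{equation}\label{eq:deep}
\rho_j-d(x_j,z)\ge\psi(y)-d(y,z)>-p_z .
\end{equation}
So $z$ is not far. It is therefore deep, that is, $\rho_i-d(x_i,z)>p_z$ for some $i$. By \eqref{eq:sep} and \eqref{eq:deep}, this forces $i=j$. Applying \eqref{eq:sep} again, $\rho_l-d(x_l,z)<-p_z$ for all $l\ne j$. Hence $\psi_{j-1}(z)<-p_z$, which gives (iii).

\medskip\noindent\emph{Step 2: the excess at one point.} Define
\[
b_{yz}:=\begin{cases}
0&\text{if }y\notin A,\\
d(y,z)&\text{if }y\in A,\ z\notin A,\\
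\frac12\big(d(y,z)+p_z-p_y\big)&\text{if }y\in A,\ z\in A.
\end{cases}
\]
These numbers are non-negative because $p$ is $1$-Lipschitz. We show that, for every $y\in\X$,
\begin{equation}\label{eq:excess}
e_y\le p_y+\sum_z\lambda_zw_{yz}b_{yz}.
\end{equation}
This is clear if $y\notin A$ or $a_y\le p_y$. So let $y\in A$ with $a_y>p_y$, and put
\[
s_z:=a_y-d(y,z),\qquad\gamma_z:=\big(g_z(s_z)-g_z(\psi^y(z))\big)^+ .
\]
By (i), $\sum_z\lambda_z\gamma_z=G(y,a_y,\psi^y)\le1$. Since $\psi^y$ is a profile, (ii) gives $\psi^y(z)\le-s_z$. By \eqref{eq:g},
\[
\gamma_z\ge g_z(s_z)-g_z(-s_z)=2s_z .
\]
Fix $z$ with $w_{yz}>0$ and let $\alpha:=w_{yz}/(2p_y)\in(0,1]$. If $z\notin A$, we combine the bounds $\gamma_z\ge2s_z$ and $\gamma_z\ge0$ with weights $\alpha$ and $1-\alpha$:
\[
\gamma_z\ge2\alpha s_z=\frac{w_{yz}}{p_y}\,(a_y-b_{yz}).
\]
If $z\in A$, then (iii) and $a_y>p_y$ give $\gamma_z=g_z(s_z)\ge s_z+p_z\ge w_{yz}$. The same weights now yield
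\[
\gamma_z\ge2\alpha s_z+(1-\alpha)w_{yz}
=\frac{w_{yz}}{p_y}\Big(a_y-d(y,z)+p_y-\frac{w_{yz}}2\Big)
=\frac{w_{yz}}{p_y}\,(a_y-b_{yz}).
\]
The bound $\gamma_z\ge w_{yz}(a_y-b_{yz})/p_y$ is trivial when $w_{yz}=0$. Multiplying it by $\lambda_z$, summing over $z$ and using \eqref{eq:balance}, we obtain
\[
1\ge\sum_z\lambda_z\gamma_z\ge\frac1{p_y}\Big(a_y-\sum_z\lambda_zw_{yz}b_{yz}\Big).
\]
Since $e_y\le a_y$, this proves \eqref{eq:excess}.

\medskip\noindent\emph{Step 3: summation.} The sum $b_{yz}+b_{zy}$ equals $d(y,z)$ if at least one of $y,z$ lies in $A$, and equals $0$ otherwise. As $w$ is symmetric, \eqref{eq:excess} and \eqref{eq:J} give
\[
\sum_y\lambda_ye_y\le\sum_y\lambda_yp_y+\frac12\sum_{y,z}\lambda_y\lambda_zw_{yz}\,d(y,z)=J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ar}]
Let $S(t)$ be the list just before time $t$. The potential starts at $0$ and is never negative. By Claim~\ref{cl:step}, the cost incurred before the last line of Algorithm~\ref{alg:ar} is at most
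\[
\int_0^{t_m}|S(t)|\,dt+\sum_{i=1}^mh_{S(t_i)}(\ell(r_i)).
\]
By Proposition~\ref{prop:comp} and Claim~\ref{cl:drift}, its expectation is at most $J\cdot\E[t_m]=mJ/\Lambda$. The last line forms at most $n/2$ pairs, with no further delay.
\end{proof}

\section{Lower bound for online algorithms}\label{sec:lower}
This section proves Theorem~\ref{thm:lower}. Take $n$ points at mutual distance $1$, each with rate $1$. At this rate, the expected saving from waiting for a partner at the same point only just covers the delay. An offline solution, in contrast, waits only when it pays to do so.

\begin{claim}\label{cl:online}
On this instance, every online algorithm has $\E[\alg(\sigma)]\ge m/2$.
\end{claim}

\begin{proof}
Let $N$ count the requests that, on arrival, find a pending request at their own location. If a pair has connection cost $0$, its later request is counted by $N$. So the total connection cost is at least $m/2-N$. Apply Proposition~\ref{prop:comp} with $H_y(t)$ the indicator that a request is pending at $y$ just before $t$. Since $\sum_yH_y(t)$ is at most the number of pending requests, $\E[N]$ is at most the expected delay cost.
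\end{proof}

For the offline bound, consider the infinite sequence of requests at a single point. Let $\tau_k$ be the gap between the $(k-1)$-th and the $k$-th of them. Suppose that we may pair consecutive requests at the cost of their gap, or \emph{set aside} a request at cost $1/2$. The cheapest way to handle the first $k$ requests costs $F_k$, where
\[
F_0=0,\qquad F_1=\tfrac12,\qquad F_k=\min\{F_{k-1}+\tfrac12,\ F_{k-2}+\tau_k\}.
\]

\begin{claim}\label{cl:single}
For every $k\ge1$, we have $|F_k-F_{k-1}|\le1/2$ and $\E[F_k]\le(k+1)/4$.
\end{claim}

\begin{proof}
Let $Z_k:=\frac12-(F_k-F_{k-1})$. Then $Z_1=0$ and $Z_{k+1}=(1-Z_k-\tau_{k+1})^+$. So $Z_k\in[0,1]$, which is the first statement. The gap $\tau_{k+1}$ is exponential with parameter $1$ and independent of $Z_k$. For $a\ge0$ we have $\int_0^a\big((a-t)^2+2(a-t)\big)e^{-t}dt=a^2$. Hence $Q_k:=\E[Z_k^2+2Z_k]$ satisfies
\[
Q_{k+1}=\E[(1-Z_k)^2]=Q_k+1-4\,\E[Z_k].
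\]
In particular $Q_{k+1}\le1$. As $Q_1=0$, summing gives $4\sum_{i\le k}\E[Z_i]=k-Q_{k+1}\ge k-1$. The claim follows from $F_k=k/2-\sum_{i\le k}Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K_x$ be the number of requests of $\sigma$ at $x$. At each point, use the single-point solution above, of cost $F^x_{K_x}$. The total number of requests set aside is even. Sort them by arrival time, and pair the first with the second, the third with the fourth, and so on. Each such pair has connection cost at most $1$, which its two charges of $1/2$ cover. The pairs wait during disjoint time intervals, so their total delay is at most $t_m$. Thus $\opt(\sigma)\le t_m+\sum_xF^x_{K_x}$.

Let $K=\lceil m/n\rceil$. The variable $K_x$ is binomial with mean $m/n$ and variance at most $m/n$, so $\E|K_x-K|\le\sqrt{m/n}+1$. By Claim~\ref{cl:single}, $F^x_{K_x}\le F^x_K+|K_x-K|/2$ and $\E[F^x_K]\le(K+1)/4$. Therefore
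\[
\E[\opt(\sigma)]\le\frac mn+\frac m4+O(\sqrt{mn}+n).
\]
By Claim~\ref{cl:online}, the ratio of expectations is at least $\frac{1/2}{1/4+1/n}=\frac{2n}{n+4}$.
\end{proof}

\section{Extension to unknown arrival rates}\label{sec:unknown}
The rates can be estimated during the run, and a timer can replace the signal that the input has ended.

\begin{theorem}
There is a deterministic online algorithm that knows only the metric space and has ratio of expectations at most $\kappa$.
\end{theorem}

\begin{proof}
To \emph{flush} means to pair all pending requests. We flush at the arrival of $r_{2^j}$ for every $j\ge1$. We also flush whenever $i$ is even and no request arrives within time $\sqrt i$ after $r_i$. In both cases the number of pending requests is even. Phase $j\ge1$ consists of the requests $r_i$ with $2^j<i\le2^{j+1}$. In this phase we run the loop of Algorithm~\ref{alg:ar} with the rates $\hat\lambda_x=(1+K_x)/t_{2^j}$, where $K_x$ counts the requests at $x$ among the first $2^j$.

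The expected number of flushes is at most $\log_2m+1+\sum_ie^{-\Lambda\sqrt i}$, and each costs at most $n\,\dmax/2$. The delay after $t_m$ is at most $n\sqrt m$. These costs are $o(m)$, and we omit them from now on. A flush empties the list, so it does not increase $\Phi$.

Fix a phase and condition on the past. Below, radii and the functions $g$, $G$, $h_S$ refer to the rates $\hat\lambda$. Let $B=\max_y1/(2\hat\lambda_y)$. We claim that $|h_S(y)|\le B$ for every list $S$ reached in the phase. Put $u=h_S(y)$. Then $G(y,u,\psi_S)\le1$ and $\psi_S(y)\le-u$, so the term $z=y$ of $G$ and \eqref{eq:g} give $2\hat\lambda_yu\le1$. Thus $u\le B$. The radius of a pending request starts at such a value $u$ and never increases. So $\psi_S\le B$, and hence $u\ge-B$.

Write $J(\hat\lambda)$ for the value of $J$ under the estimated rates. Claim~\ref{cl:drift} now implies
\[
|S|+\sum_y\lambda_yh_S(y)\le J(\hat\lambda)+B\,\|\lambda-\hat\lambda\|_1=:J_j .
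\]
As in the proof of Lemma~\ref{lem:ar}, the conditional expected cost of the phase is at most $J_j/\Lambda$ per request, also if the phase is cut short at $r_m$. It is also at most $C:=\dmax+n/\Lambda$ per request, because at most $n$ requests wait at any time.

By \eqref{eq:balance}, prices satisfy $0<p_x\le1/(2\lambda_x)$. So, for all rate vectors near $\lambda$, $J$ is the maximum of \eqref{eq:program} over one compact box, and is therefore continuous in the rates. By the strong law of large numbers, $\hat\lambda\to\lambda$ almost surely as $j\to\infty$, and thus $J_j\to J$. Bounded convergence gives $\limsup_j\E[\min\{J_j/\Lambda,C\}]\le J/\Lambda$. Summing over the phases, the expected cost is at most $mJ/\Lambda+o(m)$. Lemma~\ref{lem:opt}(b) completes the proof.
\end{proof}

\section{Extension to clearing requests for a penalty}\label{sec:penalty}
In the variant MPMDfp \cite{ekw}, a pending request may also be \emph{cleared}, that is, removed without a partner, for a fixed penalty $\pi>0$.

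\begin{theorem}
For MPMDfp with Poisson arrivals, a variant of Adaptive Radius has ratio of expectations at most $\kappa$. No online algorithm guarantees a ratio below $2$, even on a single point.
\end{theorem}

\begin{proof}
Let $p$ maximize \eqref{eq:program} subject to $p_x\le\pi$ for all $x$. Then $\sum_y\lambda_yw_{xy}\le1$, with equality whenever $p_x<\pi$. If $p_x>p_{x'}+d(x,x')$, then $p_{x'}<\pi$, and we reach the same contradiction as in Proposition~\ref{prop:prices}. So $p$ is $1$-Lipschitz. It is positive, since at each point either $p_x=\pi$ or \eqref{eq:balance} holds. Hence $w_{xy}\le2p_x$ and $\theta_x\in(0,1]$ as before. The left side of \eqref{eq:J} is now at most $J$. In Observation~\ref{obs:radius} we have $\rho(y\mid-\infty)\ge p_y$, with equality if $p_y<\pi$.

Lemma~\ref{lem:opt}(b) remains valid. Its proof does not use \eqref{eq:balance}, and a cleared request $r$ costs at least $\pi\ge u_r$.

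The algorithm clears a request arriving at $y$ if $\pi\le h_S(y)$, and otherwise acts as before. At the end it clears all pending requests, for at most $n\pi$. The amortized cost of an arrival is at most $\min\{h_S(y),\pi\}$, and all pending requests have radius below $\pi$. Repeat the proof of Claim~\ref{cl:drift} with $\min\{h_S(y),\pi\}$ in place of $h_S(y)$. For the empty list this quantity equals $p_y$. Step~1 is unchanged, and $a_y\le\pi$ for every $y\in A$. Step~2 uses \eqref{eq:balance} only at points with $a_y>p_y$. At those points $p_y<\pi$, so \eqref{eq:balance} holds. Step~3 needs only that the left side of \eqref{eq:J} is at most $J$. The expected cost is therefore at most $mJ/\Lambda+n\pi$, which gives the ratio $\kappa$.

For the lower bound, take one point with rate $1$ and let $\pi=1/2$. With $N$ as in Claim~\ref{cl:online}, an online algorithm forms at most $N$ pairs and so pays at least $m/2-N$ in penalties. As in that claim, its expected total cost is at least $m/2$. By Claim~\ref{cl:single}, $\E[\opt(\sigma)]\le\E[F_m]\le(m+1)/4$.
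\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that the best ratio of expectations achievable for MPMD with Poisson arrivals lies between $2$ and $2.416$, and that Greedy has ratio at most $4$. We close with two questions that our results leave open.

\subsection{The exact ratio}
We do not know whether the ratio $2$ can be attained. Attaining it would require a stronger bound on the offline optimum. On the instance of Section~\ref{sec:lower} we have $p_x=1/2$ and $\theta_x=1$. There Adaptive Radius is asymptotically optimal among online algorithms, by Lemma~\ref{lem:ar} and Claim~\ref{cl:online}, yet Lemma~\ref{lem:opt}(b) certifies only the ratio $2/(1-e^{-2})\approx2.313$. Our dual solution does not use the odd-set constraints of the matching polytope, which are a natural place to look for an improvement.

\subsection{General delay costs}
Mari et al.\ \cite{mprs} also treat non-linear delay functions. Our analysis of Adaptive Radius uses linearity in \eqref{eq:delay}, where every pending request incurs delay at the same rate whatever its age. It would be interesting to know whether radii that depend on both age and competition give a similar improvement in that setting.

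\begin{thebibliography}{99}\small

\bibitem{ahmadian} S.~Ahmadian, S.~Chawla, R.~Kumar, M.~Purohit, and S.~Zhang, \emph{A general framework for matching with delays}, arXiv:2610.21285, 2026.

\bibitem{arnosti} N.~Arnosti, R.~Niazadeh, P.~Nuti, and F.~Simon, \emph{Dynamic matching with abandonment: Optimal guarantees via static priority policies}, arXiv:2610.12991, 2026.

\bibitem{ashlagi} I.~Ashlagi, Y.~Azar, M.~Charikar, A.~Chiplunkar, O.~Geri, H.~Kaplan, R.~Makhijani, Y.~Wang, and R.~Wattenhofer, \emph{Min-cost bipartite perfect matching with delays}, in Proc.\ APPROX/RANDOM, 2017.

\bibitem{ack} Y.~Azar, A.~Chiplunkar, and H.~Kaplan, \emph{Polylogarithmic bounds on the competitiveness of min-cost perfect matching with delays}, in Proc.\ SODA, 2017.

\bibitem{ajf} Y.~Azar and A.~Jacob-Fanani, \emph{Deterministic min-cost matching with delays}, Theory of Computing Systems, 64 (2020).

\bibitem{bks} M.~Bienkowski, A.~Kraska, and P.~Schmidt, \emph{A match in time saves nine: Deterministic online matching with delays}, in Proc.\ WAOA, 2017.

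\bibitem{bsr} M.~Blondel, V.~Seguy, and A.~Rolet, \emph{Smooth and sparse optimal transport}, in Proc.\ AISTATS, 2018.

\bibitem{bremaud} P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{dw} M.~Dufay and R.~Wattenhofer, \emph{A deterministic polylogarithmic competitive algorithm for matching with delays}, in Proc.\ SODA, 2026.

\bibitem{ekw} Y.~Emek, S.~Kutten, and R.~Wattenhofer, \emph{Online matching: Haste makes waste!}, in Proc.\ STOC, 2016.

\bibitem{kessel} K.~Kessel, A.~Saberi, A.~Shameli, and D.~Wajc, \emph{The stationary prophet inequality problem}, in Proc.\ EC, 2022.

\bibitem{kuo} T.-W.~Kuo, \emph{A deterministic $O(\log m)$-competitive algorithm for online minimum cost bipartite matching with delays}, arXiv:2611.01553, 2026.

\bibitem{lmm} D.~A.~Lorenz, P.~Manns, and C.~Meyer, \emph{Quadratically regularized optimal transport}, Applied Mathematics and Optimization, 83 (2021).

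\bibitem{lrl} T.~Lu, R.~Ren, and S.~Liu, \emph{Stochastic aggregation with prescribed resources and additive delay}, arXiv:2611.13757, 2026.

\bibitem{mprs} M.~Mari, M.~Paw{\l}owski, R.~Ren, and P.~Sankowski, \emph{Online matching with delays and stochastic arrival times}, in Proc.\ AAMAS, 2023, pp.~976--984. Full version: arXiv:2210.07018.

\bibitem{mla} M.~Mari, M.~Paw{\l}owski, R.~Ren, and P.~Sankowski, \emph{Online multi-level aggregation with delays and stochastic arrivals}, in Proc.\ ISAAC, 2024.

\bibitem{mp} R.~R.~Mettu and C.~G.~Plaxton, \emph{The online median problem}, SIAM Journal on Computing, 32 (2003).

\bibitem{nutz} M.~Nutz, \emph{Quadratically regularized optimal transport: Existence and multiplicity of potentials}, arXiv:2404.06847, 2024.

\end{thebibliography}

\end{document}
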